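\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathfrak{d}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
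\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\length}{length}

\title[Duality of Faltings heights over arbitrary residue fields]
{Duality of Faltings heights and Hodge line bundles over arbitrary residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Suzuki showed that dual abelian varieties have equal Faltings heights and canonically isomorphic Hodge line bundles when the residue fields of the base are perfect. We find the exact range in which this hypothesis can be dropped. Over any discrete valuation ring with imperfect residue field of characteristic $p$, the canonical isomorphism respects the N\'eron lattices for all abelian varieties of unipotent rank $u$ if and only if $u \le 1$ or $2u + 1 < p$. We prove the corresponding criterion for heights over a smooth projective variety over any field. When its residue fields in codimension one are imperfect, every divisor occurs as the difference between the two Hodge line bundles.
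\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\subsection{Main results}

Let $X$ be a smooth projective geometrically connected variety of dimension $d \ge 1$ over a field $k$ of characteristic $p \ge 0$. Fix a very ample line bundle $\Order_{X}(1)$. Let $A$ be an abelian variety of dimension $g$ over the function field $K$ of $X$, with dual $B$, and put $\omega_{A} = \Gamma(A, \Omega^{g})$. At each prime divisor of $X$, the invariant $g$-forms on the N\'eron model of $A$ are a lattice in $\omega_{A}$. These lattices define the \emph{Hodge line bundle} $\omega_{\cA}$ on $X$. Its degree is the \emph{Faltings height} $h(A)$.

Suzuki \cite[Theorem 2.5]{Suz25} proved that $h(A) = h(B)$ when $X$ is a curve over a perfect field of positive characteristic. The semistable case is due to Moret-Bailly \cite[Chapter IX, Lemma 2.4]{MB85}, and the analogue for number fields to Raynaud \cite[Corollary 2.1.3]{Ray85}. We determine all pairs $(X, g)$ for which this equality holds.

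\begin{theorem}[Theorem \ref{t:height}] \label{i:height}
Let $g \ge 1$. The equality $h(A) = h(B)$ holds for all $g$-dimensional abelian varieties $A$ over $K$ if and only if one of the following is satisfied:
\begin{enumerate}
\item $p = 0$;
\item $d = 1$ and $k$ is perfect;
\item $g = 1$ or $2g + 1 < p$.
\end{enumerate}
In all other cases, $h(A) - h(B)$ is unbounded in dimension $g$.
\end{theorem}

Behind this is a local theorem. The identification $\Lie B = H^{1}(A, \Order)$ and the trace map $\tr_{A}$ of Serre duality give the canonical isomorphism
\begin{equation} \label{e:theta}
\theta_{A} \colon \omega_{A} \isomto \omega_{B} = (\det \Lie B)^{\ast},
\qquad
\theta_{A}(\omega)(\xi_{1} \wedge \dots \wedge \xi_{g})
= \tr_{A}(\xi_{1} \cup \dots \cup \xi_{g} \cup \omega).
\end{equation}
Now let $K$ be the fraction field of any discrete valuation ring $\Order_{K}$, with uniformizer $\pi$. Let $\cA$ and $\cB$ be the N\'eron models of $A$ and $B$. Define the \emph{defect} $\delta(A) \in \Z$ by
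\[
\theta_{A}(\omega_{\cA}) = \pi^{-\delta(A)} \omega_{\cB}.
\]
The local form of Suzuki's theorem \cite[Proposition 3.5]{Suz25} says that $\delta(A) = 0$ if $\Order_{K}$ is complete with perfect residue field of positive characteristic.

The \emph{unipotent rank} $u(A)$ is the dimension of the largest smooth connected unipotent subgroup of the geometric special fiber of $\cA$. We call $A$ \emph{tame} if it becomes semistable over a tamely ramified extension of the strict henselization.

\begin{theorem}[Theorem \ref{t:local}] \label{i:local}
Let $\Order_{K}$ be a discrete valuation ring, of equal or mixed characteristic, with imperfect residue field of characteristic $p$.
\begin{enumerate}
\item We have $\delta(A) = 0$ if $u(A) \le 1$, or if $A$ is tame, or if there is an isogeny $A \to B$ of degree prime to $p$. The second condition holds if $2u(A) + 1 < p$.
\item For all integers $g \ge u \ge \max\{2, (p - 1)/2\}$, there is an abelian variety $A$ over $K$ of dimension $g$ and unipotent rank $u$, with a polarization of degree $p^{2}$, such that $\delta(A) \ne 0$.
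\end{enumerate}
\end{theorem}

Thus the defect vanishes identically in a given dimension and unipotent rank $u$ exactly when $u \le 1$ or $2u + 1 < p$. There is no restriction on the dimension in (1), and the case $u(A) = 1$ includes wildly ramified abelian varieties for $p = 2, 3$. We also have $\delta(A) = c(A) - c(B)$, where $c$ is Chai's base change conductor (Remark \ref{r:chai}). So Theorem \ref{i:local} gives the exact range of the equality $c(A) = c(B)$ as well. For perfect residue fields, that equality is due to Chai \cite[Theorem 6.7]{Cha00} and Overkamp--Suzuki \cite[Theorem 1.2]{OS23}.

One may ask whether a weaker relation, such as a congruence, survives in general. The answer is negative. Over $X$, the local defects form a divisor $\dd(A)$, and $\theta_{A}$ gives $\omega_{\cA} \cong \omega_{\cB} \otimes \Order_{X}(\dd(A))$.

\begin{theorem}[Theorems \ref{t:integer}, \ref{t:divisor}] \label{i:divisor}
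Over a discrete valuation ring with imperfect residue field, every integer is the defect of an abelian variety. If $X$ satisfies neither (1) nor (2) of Theorem \ref{i:height}, then every divisor on $X$ is of the form $\dd(A)$.
\end{theorem}

\subsection{Outline of the proofs}

We use Suzuki's local theorem as an input. To deduce $\delta(A) = 0$ from it, we look for an extension of $\Order_{K}$ with the same uniformizer and with perfect residue field that changes neither N\'eron lattice. In the tame case any such extension works. In unipotent rank one it has to be chosen. We adjoin a $p$-th root of $b + \pi s$, where $b$ is not a $p$-th power modulo $\pi$ and $s$ is a parameter. The identity components of the resulting N\'eron models turn out to be totally ordered, so they induce only finitely many valuations on the function field of $A$. If one valuation arises from two values of $s$, then the N\'eron lattice has not changed.

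For the examples, we take isogenies $A \to J$ with kernel $\mu_{p}$ onto products of Jacobians. Under a condition on the Kummer equation $z^{p} = \phi$ of the isogeny, the trace map of coherent duality gives
\[
\delta(A) = n + n^{\ast} - 1
\]
for two lengths $n, n^{\ast} \ge 0$. Over a perfect residue field, this forces $n + n^{\ast} = 1$. Over an imperfect one, the single requirement that $\phi$ be a $p$-th power can impose $\dim A$ independent conditions on the special fiber, and then $n = \dim A$. The examples are explicit enough to be controlled at all prime divisors of $X$ at once.

\subsection{Note on related work}

The closest earlier results for imperfect residue fields that we know of are in \cite{OS23}. It is shown there that the base change conductor need not be additive in the situation of Chai's conjecture, and need not be invariant under isogenies of tori. Bertapelle and Bosch \cite{BB00} showed that Grothendieck's pairing on component groups need not be perfect over such fields.

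The idea of perfecting the residue field in a generic direction comes from Borger \cite{Bor04}. Our comparison of two smooth models imitates Raynaud's comparison of finite flat models \cite[Section 2.2]{Ray74}. The use of an isogeny together with its dual follows \cite{Ray85} and \cite{Suz25}. The hyperelliptic curves we use are the standard ones with a point of order $2g + 1$ (see \cite{BZ20}), and their special fibers are the classical examples of genus change \cite{Tat52}.


\section{The defect}

In Sections 2--5, $\Order_{K}$ is a discrete valuation ring with uniformizer $\pi$ and residue field $k$ of characteristic $p \ge 0$. A bar over an element denotes its residue class. For $0 \ne \omega \in \omega_{A}$, let $\ord_{A} \omega$ be the integer $n$ with $\Order_{K} \omega = \pi^{n} \omega_{\cA}$. Then
\[
\delta(A) = \ord_{A} \omega - \ord_{B} \theta_{A}(\omega).
\]

An extension $\Order_{K'} / \Order_{K}$ of discrete valuation rings is \emph{weakly unramified} if $\pi$ remains a uniformizer. It has \emph{index one} if moreover the residue extension is separable. Every field extension of $k$ is the residue field of a weakly unramified extension. N\'eron models commute with extensions of index one (\cite[Section 7.2, Theorem 1]{BLR90}), and $\theta_{A}$ commutes with all field extensions. In particular, $\delta(A)$ and $u(A)$ are unchanged by completion and strict henselization. Note also that $u(A)$ is an isogeny invariant, since the toric and abelian ranks are.

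For a weakly unramified extension, let $\cA'$ be the N\'eron model of $A_{K'}$ and put
\[
\varepsilon(A, K')
= \length \bigl( \Lie \cA' / (\Lie \cA \otimes \Order_{K'}) \bigr)
= \ord_{A} \omega - \ord_{A_{K'}} \omega.
\]
This number is non-negative and additive in towers. If it is zero, then $\cA_{\Order_{K'}} \to \cA'$ is \'etale and birational, so it is an isomorphism on identity components. By definition,
\begin{equation} \label{e:change}
\delta(A) - \delta(A_{K'}) = \varepsilon(A, K') - \varepsilon(B, K').
\end{equation}
If $p > 0$, then for $y, y' \in \Order_{K'}$ we have
\begin{equation} \label{e:power}
y^{p} \equiv y'^{p} \bmod \pi
\iff y \equiv y' \bmod \pi
\iff y^{p} \equiv y'^{p} \bmod \pi^{2}.
\end{equation}

\begin{proposition} \label{p:perfect}
If $k$ is perfect, then $\delta(A) = 0$.
\end{proposition}

\begin{proof}
For $p > 0$, this is \cite[Proposition 3.5]{Suz25} applied to the completion. Let $p = 0$, and let $\lambda \colon A \to B$ be the polarization given by an ample line bundle $L$. Its degree is a unit, so $\lambda^{\ast} \omega_{\cB} = \omega_{\cA}$. Up to sign, $\Lie \lambda$ is the class
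\[
c_{1}(L) \in H^{1}(A, \Omega^{1}) = \Hom(\Lie A, H^{1}(A, \Order)).
\]
Taking the trace of $c_{1}(L)^{g}$ shows that $\lambda^{\ast} \circ \theta_{A}$ is multiplication by $\pm (L^{g}) / g!$. This non-zero rational number is a unit in $\Order_{K}$.
\end{proof}

\begin{proposition} \label{p:formal} \mbox{}
\begin{enumerate}
\item If there is an isogeny $\lambda \colon A \to B$ of degree invertible in $\Order_{K}$, then $\delta(A) = 0$.
\item We have $\delta(A_{1} \times A_{2}) = \delta(A_{1}) + \delta(A_{2})$ and $\delta(B) = -\delta(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose a weakly unramified $K'$ with perfect residue field. The isogeny identifies the Lie algebras of the N\'eron models over both $K$ and $K'$. Hence $\varepsilon(A, K') = \varepsilon(B, K')$. Apply \eqref{e:change} and Proposition \ref{p:perfect}.

(2) Additivity follows from the K\"unneth formula. Since $A \times B$ is isomorphic to its dual, (1) gives $\delta(A) + \delta(B) = 0$.
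\end{proof}

\begin{proposition} \label{p:tame}
Assume $p > 0$. If $A$ is tame, then $\delta(A) = 0$. If $2u(A) + 1 < p$, then $A$ is tame.
\end{proposition}

\begin{proof}
We may assume that $\Order_{K}$ is complete and $k$ is separably closed. Suppose that $A$ is semistable over $L = K(\pi^{1/n})$ with $p \nmid n$, and let $\cA_{L}$ be the N\'eron model over $\Order_{L}$. By \cite[Theorem 4.2]{Edi92}, $\cA$ is the scheme of $\mu_{n}$-fixed points of the Weil restriction of $\cA_{L}$. Hence $\Lie \cA = (\Lie \cA_{L})^{\mu_{n}}$.

Let $K'$ be weakly unramified with perfect residue field. Then $\Order_{L} \otimes \Order_{K'}$ is the valuation ring of $K'(\pi^{1/n})$. Identity components of semistable N\'eron models commute with arbitrary extensions (\cite[Section 7.4, Proposition 3]{BLR90}). Therefore
\[
\Lie \cA' = (\Lie \cA_{L} \otimes_{\Order_{K}} \Order_{K'})^{\mu_{n}} = \Lie \cA \otimes \Order_{K'}.
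\]
The same applies to $B$, so \eqref{e:change} gives $\delta(A) = 0$.

The second assertion is a standard monodromy argument. Choose a prime $\ell$ generating $\F_{p}^{\times}$, and let $V = V_{\ell}(A)$. Let $a$ and $r$ be the abelian and toric ranks. The inertia invariants in $V$ have dimension $2a + r$. They are orthogonal to the toric part of $V_{\ell}(B)$ by \cite[Expos\'e IX, Th\'eor\`eme 2.4]{SGA7}. So the quotient of $V$ by the invariants has an $r$-dimensional quotient with trivial action. The wild inertia group acts through a finite $p$-group, hence semisimply, and so its invariants have codimension at most $2g - 2a - 2r = 2u(A)$.

If this action is non-trivial, then some element acts with order $p$. The $p$-th cyclotomic polynomial is irreducible over $\Q_{\ell}$, so $2u(A) \ge p - 1$. Hence for $2u(A) + 1 < p$ the wild inertia group acts trivially. Then $A$ is tame by the semistable reduction theorem and the Galois criterion for semistability (\cite[Section 7.4, Theorems 1 and 6]{BLR90}).
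\end{proof}

\begin{remark} \label{r:chai}
Let $L / K$ be a finite extension, with a chosen extension of the valuation of ramification index $e$, over which $A$ is semistable. Chai's base change conductor is $c(A) = \ord_{A} \omega - e^{-1} \ord_{A_{L}} \omega$. Since $\delta(A_{L}) = 0$, we get $\delta(A) = c(A) - c(B)$ for every residue field.
\end{remark}


\section{Unipotent rank one}

In this section $p > 0$. Fix an extension of the valuation to an algebraic closure $\overline{K}$. All subfields of $\overline{K}$ carry the induced valuation.

Let $b \in \Order_{K}$ with $\bar{b} \notin k^{p}$, and let $S \subset \Order_{K}$ be a set of representatives of $k$. For $s \in S$, choose $\beta_{s} \in \overline{K}$ with
\[
\beta_{s}^{p} = b + \pi s
\]
and put $K_{s} = K(\beta_{s})$. Its valuation ring is $\Order_{s} = \Order_{K}[\beta_{s}]$, which is weakly unramified with residue field $k_{1} = k(\bar{b}^{1/p})$. Let $\cA_{s}$ be the N\'eron model of $A_{K_{s}}$. Let $W_{s} \subset K_{s}(A)$ be the local ring of its identity component $\cA_{s}^{0}$ at the generic point of the special fiber.

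\begin{proposition} \label{p:compare}
Assume $u(A) \le 1$. If $\varepsilon(A, K_{s}) = \varepsilon(A, K_{s'})$, then $W_{s} \cap K(A) = W_{s'} \cap K(A)$.
\end{proposition}

\begin{proof}
Let $R$ be the valuation ring of $K_{s} K_{s'}$. Let $\cG$, $\cG_{1}$ and $\cG_{2}$ be the base changes to $R$ of $\cA^{0}$, $\cA_{s}^{0}$ and $\cA_{s'}^{0}$. Let $\cH$ be the quotient of $\cG_{1} \times \cG_{2}$ by the schematic closure of the antidiagonal of its generic fiber. It is a scheme by \cite[Th\'eor\`eme 4.C]{Ana73}, and it is smooth and separated with connected fibers. The sum map identifies its generic fiber with that of $\cG$. We obtain homomorphisms
\[
\cG \to \cG_{i} \to \cH \qquad (i = 1, 2)
\]
that are the identity on generic fibers. In particular, the two composites agree.

Let $I$, $I_{1}$ and $I_{2}$ be the images of the geometric special fibers of $\cG$, $\cG_{1}$ and $\cG_{2}$ in that of $\cH$. For $p \nmid n$, the group schemes $\cG[n]$ and $\cH[n]$ are \'etale and separated with the same generic fiber. So the kernel of $\cG \to \cH$ on the geometric special fiber has no non-zero point of order prime to $p$. Its reduced identity component is therefore unipotent, and has dimension at most $u(A) \le 1$. Thus $\dim I \ge g - 1$.

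The connected groups $I_{1}$ and $I_{2}$ contain $I$, and $I_{1} + I_{2}$ has dimension $g$. Hence one of them, say $I_{2}$, has dimension $g$. Then $\cG_{2} \to \cH$ is surjective, quasi-finite and birational. By Zariski's main theorem it is an isomorphism. So the identity of the generic fiber extends to $\cG_{1} \to \cG_{2}$.

By assumption, $\Lie \cG$ has the same colength in $\Lie \cG_{1}$ and in $\Lie \cG_{2}$. Hence $\cG_{1} \to \cG_{2}$ is \'etale, and so it is an isomorphism. The local ring of $\cG_{1} = \cG_{2}$ at the generic point of the special fiber dominates both $W_{s}$ and $W_{s'}$. Intersecting it with $K(A)$ gives the result.
\end{proof}

\begin{proposition} \label{p:generic}
Assume $u(A) \le 1$. Then $\varepsilon(A, K_{s}) = 0$ for all but finitely many $s \in S$.
\end{proposition}

\begin{proof}
Passing to an extension of $K_{s}$ over which $A$ is semistable shows that $\varepsilon(A, K_{s}) \le c(A)$. So it is enough to show that a value taken at two distinct elements $s, s' \in S$ is zero. By Proposition \ref{p:compare}, for such elements we have a single ring
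\[
W = W_{s} \cap K(A) = W_{s'} \cap K(A).
\]
It is a discrete valuation ring with uniformizer $\pi$. Let $\kappa$ be its residue field.

We claim that $\bar{b} \notin \kappa^{p}$. Otherwise $b = y^{p} + \pi w$ with $y, w \in W$. In $W_{s}$ we then have $\beta_{s}^{p} - y^{p} = \pi (w + s)$, and \eqref{e:power} gives $\bar{w} + \bar{s} = 0$. Likewise $\bar{w} + \bar{s}' = 0$. This contradicts $s \ne s'$.

By the claim, $W \otimes_{\Order_{K}} \Order_{s}$ is a discrete valuation ring with fraction field $K_{s}(A)$. It is contained in $W_{s}$, so it equals $W_{s}$. Thus $\kappa \otimes_{k} k_{1}$ is the function field of a smooth $k_{1}$-variety. It follows that $\kappa$ is geometrically reduced over $k$, so $W / \Order_{K}$ has index one.

Hence $\cA_{W}$ is a N\'eron model, and the generic point $\Spec K(A) \to A$ extends to $\Spec W \to \cA$. After tensoring with $\Order_{s}$, this says that the birational map $\cA_{s}^{0} \dashrightarrow \cA_{\Order_{s}}$ is defined at the generic point of the special fiber. A generator of $\omega_{\cA}$ therefore has no pole there. This means $\varepsilon(A, K_{s}) \le 0$, as required.
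\end{proof}

\begin{theorem} \label{t:rankone}
Assume $u(A) \le 1$. There is a weakly unramified extension $K' / K$ with perfect residue field such that $\varepsilon(A, K') = \varepsilon(B, K') = 0$. In particular, $\delta(A) = 0$.
\end{theorem}

\begin{proof}
Consider the set of weakly unramified subextensions $K'$ of $\overline{K} / K$ with $\varepsilon(A, K') = \varepsilon(B, K') = 0$. We check that it contains the union $K'$ of any non-empty chain $\{K_{i}\}$ in it. The field $K'$ is discretely valued with uniformizer $\pi$. The N\'eron model $\cA'$ is of finite presentation, so it descends to a smooth separated group scheme over some $\Order_{K_{i}}$ with generic fiber $A_{K_{i}}$. This group scheme maps to the N\'eron model of $A_{K_{i}}$, whose Lie algebra is $\Lie \cA \otimes \Order_{K_{i}}$. Hence $\Lie \cA' \subset \Lie \cA \otimes \Order_{K'}$, so $\varepsilon(A, K') = 0$. The same holds for $B$.

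By Zorn's lemma there is a maximal element $K'$. Both $A_{K'}$ and $B_{K'}$ have unipotent rank $u(A) \le 1$. If the residue field of $K'$ were imperfect, it would be infinite, and Proposition \ref{p:generic} for $A_{K'}$ and $B_{K'}$ would give a larger element. So it is perfect. The last assertion follows from \eqref{e:change} and Proposition \ref{p:perfect}.
\end{proof}


\section{Isogenies of degree \texorpdfstring{$p$}{p}} \label{s:isog}

In this section $\Order_{K}$ is complete and $k$ is separably closed of characteristic $p > 0$. Let $J$ be a principally polarized abelian variety of dimension $g$ with dual $J^{\vee}$. Write $\cJ$ and $\cJ^{\vee}$ for their N\'eron models. Let $P \in J^{\vee}(K)$ be a point of order $p$. Consider the dual isogenies
\[
q \colon J^{\vee} \to B = J^{\vee} / \langle P \rangle,
\qquad
f \colon A \to J.
\]
Then $f$ is the $\mu_{p}$-torsor, trivialized at the origin, that is attached to the line bundle $P$ on $J$ (see \cite[Section 15]{Mum70}).

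A \emph{chart} for $f$ consists of an \'etale morphism $j \colon \cU \to \cJ$ from an affine scheme with connected special fiber, a point $Q \in \cU(\Order_{K})$ with $j(Q) = 0$, and a unit $\phi$ on $\cU$ with $\phi(Q) = 1$, subject to two conditions:
\begin{itemize}
\item[(C1)] The pullback of the torsor $f$ to $\cU_{K}$ is given by $z^{p} = \phi$, and the origin of $A$ corresponds to the point $z = 1$ over $Q$.
\item[(C2)] We have $d\phi = \pi \alpha$ for a section $\alpha$ of $\Omega^{1}_{\cU / \Order_{K}}$ that does not vanish at the closed point of $Q$.
\end{itemize}
Since $d\phi \equiv 0 \bmod \pi$, points of $\cU$ that are congruent modulo $\pi$ give values of $\phi$ that are congruent modulo $\pi^{2}$.

Fix a chart and put $F = z^{p} - \phi$. Let $M = \Lie \cJ \oplus \Order_{K}$ be the tangent module of $\cU \times \Gm$ along $(Q, 1)$. By (C2), the linear form $dF = p \, dz - d\phi$ on $M$ has image $\pi \Order_{K}$. Let $M_{0}$ be its kernel. By (C1), $M_{0} \otimes K = \Lie A$.

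Let $\cV$ be an open neighborhood of the section $(0, Q)$ in $\cA \times_{\cJ} \cU$ with connected special fiber. It is \'etale over $\cA$, hence normal, so $z$ is a unit on $\cV$. We obtain a morphism
\[
\iota \colon \cV \to \cU \times \Gm
\]
with image in $\{F = 0\}$. Its differential along the section is an inclusion $\Lie \cA \subset M_{0}$. As $q$ is \'etale, it induces an inclusion $\Lie \cJ^{\vee} \subset \Lie \cB$. Put
\[
n = \length(M_{0} / \Lie \cA),
\qquad
n^{\ast} = \length(\Lie \cB / \Lie \cJ^{\vee}).
\]

\begin{proposition} \label{p:formula}
We have $\delta(A) = n + n^{\ast} - 1$.
\end{proposition}

\begin{proof}
We ignore signs. Let $\Tr_{f} \colon f_{\ast} \Omega^{g}_{A} \to \Omega^{g}_{J}$ be the trace map of coherent duality. It is defined whether or not $f$ is separable, and $\tr_{A} = \tr_{J} \circ H^{g}(\Tr_{f})$ (\cite[Chapter III, Sections 8--10]{Har66}). The map $\Lie q$ is $f^{\ast} \colon H^{1}(J, \Order) \to H^{1}(A, \Order)$. So the projection formula and \eqref{e:theta} give
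\begin{equation} \label{e:trace}
q^{\ast} \theta_{A}(\eta) = \theta_{J}(\Tr_{f} \eta)
\qquad (\eta \in \omega_{A}).
\end{equation}

Let $\omega$ generate $\omega_{\cJ}$. We use the same letter for a form and its \'etale pullbacks. The canonical bundle of the smooth hypersurface $\{F = 0\} \subset \cU_{K} \times \Gm$ is generated by the Poincar\'e residue $\rho$, characterized by $dF \wedge \rho = dz \wedge \omega$. The residue formula for a monic polynomial (\cite[Chapter III, Section 9]{Har66}) gives $\Tr_{f}(z^{p - 1} \rho) = \omega$.

Let $0 \ne \eta \in \omega_{A}$. Both $\eta$ and $z^{p - 1} \rho$ are $\mu_{p}$-invariant, so $\eta = \psi z^{p - 1} \rho$ for a function $\psi$ on $\cU_{K}$. Then $\psi \omega$ is the pullback of $\Tr_{f} \eta \in K \omega$, so $\psi$ is constant. After scaling $\eta$, we have
\[
\eta = z^{p - 1} \rho,
\qquad
\Tr_{f} \eta = \omega.
\]
Along $(Q, 1)$, the form $dz \wedge \omega$ generates $\det M^{\ast}$ and $dF / \pi$ is a primitive linear form on $M$. Hence $\pi \eta$ generates $\det M_{0}^{\ast}$, and $\ord_{A} \eta = n - 1$.

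On the other hand, $\delta(J) = 0$ by Proposition \ref{p:formal}. So \eqref{e:trace} shows that $q^{\ast} \theta_{A}(\eta)$ generates $\omega_{\cJ^{\vee}}$. Therefore $\ord_{B} \theta_{A}(\eta) = -n^{\ast}$.
\end{proof}

\begin{proposition} \label{p:n}
Assume the following:
\begin{itemize}
\item[(a)] If $W / \Order_{K}$ has index one and $R \in \cU(W)$ satisfies $\phi(R) \in W^{\times p}$, then the reduction of $R$ lies in $\cU(k)$.
\end{itemize}
Then $n = g$.
\end{proposition}

\begin{proof}
Apply (a) to the local ring of $\cV$ at the generic point of $\cV_{k}$. It shows that $\cV_{k} \to \cU_{k}$ is constant, with value the reduction of $Q$. Then $z^{p} = 1$ on the reduced scheme $\cV_{k}$, so $z = 1$ there. Thus $\iota$ is constant on the special fiber, and $\Lie \cA \subset M_{0} \cap \pi M = \pi M_{0}$.

For the opposite inclusion, let $w_{0}, \dots, w_{g}$ be local equations of the section $(Q, 1)$ in $\cU \times \Gm$. Adjoining the functions $w_{i} / \pi$ gives the dilatation at its closed point. This is a smooth scheme with tangent module $\pi M$ along the section. Since $F \in \pi (w_{i})_{i} + (w_{i})_{i}^{2}$, the function $F / \pi^{2}$ is regular on it, and its differential $\pi M \to \Order_{K}$ is surjective. So its zero scheme is smooth near the section, with tangent module $\pi M_{0}$. The generic fiber of this zero scheme maps to $A$ by (C1). The N\'eron mapping property gives $\pi M_{0} \subset \Lie \cA$.
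\end{proof}

\begin{proposition} \label{p:nstar}
Assume the following:
\begin{itemize}
\item[(b)] There is a complete weakly unramified extension $K' / K$ with algebraically closed residue field $k'$ such that $\varepsilon(J, K') = 0$ and $\phi(R)$ is not a $p$-th power modulo $\pi^{2}$ for some $R \in \cU(\Order_{K'})$.
\end{itemize}
Then $n^{\ast} = 0$.
\end{proposition}

\begin{proof}
Since $\varepsilon(J, K') = 0$, the chart remains a chart over $K'$. Since $J^{\vee} \cong J$, the lattice $\Lie \cJ^{\vee}$ is unchanged, while $\Lie \cB$ can only grow. So $n^{\ast}$ does not decrease, and we may assume $K = K'$. Now Propositions \ref{p:perfect} and \ref{p:formula} give $n + n^{\ast} = 1$. It remains to exclude $n = 0$.

Suppose $n = 0$. Then $\Lie \cA$ is a direct summand of $M$, so $\iota$ is unramified at the closed point of the section. As $\{F = 0\}$ is finite over $\cU$, the homomorphism $\cA_{k}^{0} \to \cJ_{k}^{0}$ has finite kernel. It is therefore surjective. Hence there is $a \in \cA(\Order_{K})$ with $f(a) \equiv j(R) \bmod \pi$. Since $j$ is \'etale, $f(a) = j(R')$ for a point $R' \equiv R \bmod \pi$. By (C1), $\phi(R')$ is a $p$-th power. But $\phi(R) \equiv \phi(R') \bmod \pi^{2}$, contrary to (b).
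\end{proof}


\section{Hodge line bundles} \label{s:examples}

Let $\Order_{K}$ be any discrete valuation ring with imperfect residue field of characteristic $p$. For $a, t \in K^{\times}$, define a curve $C(a, t)$ and a function $\varphi$ on it by
\[
\begin{array}{lll}
y^{2} = x^{p} + (a + t x)^{2}, & \varphi = y - a - t x & \text{if $p$ is odd}, \\[2pt]
y^{2} + t x y = x^{3} + a x, & \varphi = x & \text{if $p = 2$},
\end{array}
\]
completed by one smooth point $\infty$. When smooth, it has genus $(p - 1)/2$ and $1$, respectively. The divisor of $\varphi$ is $p$ times $(0, a) - \infty$ and $(0, 0) - \infty$, respectively. This gives a divisor class of order $p$. We regard it as a point of the dual of the Jacobian by means of the Abel--Jacobi map.

Given $b, t \in K^{\times}$, let $J$ be the product of the Jacobians of the curves in one of the following lists:
\begin{itemize}
\item[(I)] $C(b, t)$, for $p$ odd;
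\item[(II)] $C(b, t)$ and $C(b^{p - 1}, t)$, for $p$ odd;
\item[(III)] $C(b, t)$ and $C(t, t^{2})$, for $p = 2$.
\end{itemize}
Let $P \in J^{\vee}(K)$ have the above classes as its components. Let $A(b, t)$ be the dual of $J^{\vee} / \langle P \rangle$. Its dimension is $(p - 1)/2$, $p - 1$ and $2$ in the three cases. The principal polarization of $J$ pulls back to a polarization of $A(b, t)$ of degree $p^{2}$.

The torsor $f \colon A(b, t) \to J$ is easy to describe. On a smooth proper curve $C$ with a rational point $Q_{0}$, a $\mu_{p}$-torsor trivialized at $Q_{0}$ is determined by its class in $\Pic(C)[p]$. So if $\varphi$ is invertible at $Q_{0}$, the pullback of $f$ along $R \mapsto R - Q_{0}$ is $z^{p} = \varphi / \varphi(Q_{0})$ away from the divisor of $\varphi$. Since $f$ is a homomorphism, its pullback along a sum of such maps is given by the product:
\begin{equation} \label{e:chart}
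j((R_{i})_{i}) = \sum_{i} (R_{i} - Q_{i}),
\qquad
z^{p} = \phi((R_{i})_{i}) = \prod_{i} \frac{\varphi(R_{i})}{\varphi(Q_{i})}.
\end{equation}
Here each pair $R_{i}, Q_{i}$ lies on one of the listed curves.

In the next two propositions, $t = \pi$ and $b$ is a unit with $\bar{b} \notin k^{p}$. In their proofs we may assume that $\Order_{K}$ is complete and $k$ is separably closed. We fix a complete weakly unramified extension $K'$ with algebraically closed residue field $k'$ that contains a $p$-th root of $b$.

\begin{proposition} \label{p:odd}
In cases \textup{(I)} and \textup{(II)}, the curves are smooth, and $A = A(b, \pi)$ satisfies $u(A) = \dim A$ and $\delta(A) = \dim A - 1$.
\end{proposition}

\begin{proof}
Put $m = (p - 1)/2$ and let $a$ be $b$ or $b^{p - 1}$. Then $\bar{a} \notin k^{p}$, and $a = \beta^{p}$ for some $\beta \in \Order_{K'}^{\times}$.

\emph{The N\'eron model of $J$.}
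Every root of $x^{p} + (a + \pi x)^{2}$ is a unit. A multiple root satisfies $p (a + \pi x) = 2 \pi x$, so it lies in $K$. Its reduction would satisfy $\bar{x}^{p} = -\bar{a}^{2}$, which is impossible. So $C(a, \pi)$ is smooth.

Let $\cC$ be the double cover of $\mathbb{P}^{1}_{\Order_{K}}$ given by the same equation, smooth along $\infty$. Its fiber over $k'$ is the rational cuspidal curve $y^{2} = (x + \bar{\beta}^{2})^{p}$. The value of $x^{p} + (a + \pi x)^{2}$ at $x = -\beta^{2}$ is congruent to $-2 \pi \beta^{p + 2}$ modulo $\pi^{2}$. Hence $\cC_{\Order_{K'}}$ is regular, and so is $\cC$ by faithfully flat descent. For a regular flat projective curve with geometrically integral fibers, $\Pic^{0}$ is the N\'eron model of the Jacobian (\cite[Section 9.5, Theorem 1]{BLR90}). Therefore $\varepsilon(J, K') = 0$, and $\cJ_{k}$ is unipotent. This gives $u(A) = \dim A$.

\emph{The chart.}
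Let $\cC^{\circ} \subset \cC$ be the affine open subscheme where $x y$ is invertible. There $x$ is an \'etale coordinate. The function $\varphi$ is a unit, because $\varphi \cdot (y + a + \pi x) = x^{p}$. Let $\cU_{a} \subset (\cC^{\circ})^{m}$ be the locus where all the differences $x_{i} - x_{i'}$ for $i \ne i'$ are invertible. Take $\cU = \cU_{b}$ in case (I) and $\cU = \cU_{b} \times \cU_{b^{p - 1}}$ in case (II). For $Q \in \cU(\Order_{K})$, define $j$ and $\phi$ by \eqref{e:chart}.

The forms $x^{r} dx / y$ for $0 \le r < m$ are a basis of the sections of the dualizing sheaf of $\cC$, that is, of the dual of $\Lie \Pic^{0}_{\cC}$. So $j$ is \'etale by the Vandermonde formula. Differentiating the equation of $\cC$ gives
\[
\frac{d\varphi}{\varphi}
= \pi \left( \frac{p}{\pi} \cdot \frac{y + a + \pi x}{2x} - 1 \right) \frac{dx}{y}.
\]
The function in parentheses is non-zero on $\cC^{\circ}_{k}$, since $(y + \bar{a}) / x$ is not constant. As $k$ is separably closed, we may choose $Q$ so that (C2) holds.

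\emph{Condition \textup{(a)}.}
Let $W$ and $R$ be as in Proposition \ref{p:n}, and let $\kappa$ be the residue field of $W$. We compute in $\kappa$ and omit the bars. Since $\kappa / k$ is separable, $b \notin \kappa^{p}$. Thus $db \ne 0$ in the module of absolute differentials $\Omega^{1}_{\kappa / \F_{p}}$, and $1, b, \dots, b^{p - 1}$ are linearly independent over $\kappa^{p}$.

For a point $(x, y) \in \cC^{\circ}(\kappa)$, we have $y^{2} = x^{p} + a^{2}$ and hence $y \, dy = a \, da$. Using $1 / y = (x^{p} + a^{2})^{m} / y^{p}$, we get
\begin{equation} \label{e:dlog}
-\frac{d(y - a)}{y - a}
= \frac{da}{y}
= \sum_{r = 0}^{m} \binom{m}{r} a^{p - 2r} \left( \frac{x^{r}}{y} \right)^{p} \frac{da}{a}.
\end{equation}
Consider the functions $\sigma_{r} = \sum_{i = 1}^{m} x_{i}^{r} / y_{i}$ on $\cU_{a}$. Let $D_{r} \in \kappa$ be $\sigma_{r}(R) - \sigma_{r}(Q)$ for the factor $\cU_{b}$. Let $D'_{r}$ be the same difference for the factor $\cU_{b^{p - 1}}$ in case (II), and zero in case (I). As $\phi(R)$ is a $p$-th power, its logarithmic differential vanishes. Applying \eqref{e:dlog} to all the points $R_{i}$ and $Q_{i}$, we obtain
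\[
\sum_{r = 0}^{m} \binom{m}{r}
\Bigl( b^{p - 2r} D_{r}^{p} - b^{(p - 1)(p - 2r)} (D'_{r})^{p} \Bigr) = 0.
\]
The exponents of $b$ are congruent to $-2r$ and $2r$ modulo $p$. For $1 \le r \le m$, they run through each non-zero class exactly once. Hence $D_{r} = D'_{r} = 0$ for $1 \le r \le m$.

Relative to $k$, we have $dy_{i} = 0$ on $(\cU_{a})_{k}$. So the Jacobian matrix of $(\sigma_{1}, \dots, \sigma_{m}) \colon (\cU_{a})_{k} \to \mathbb{A}^{m}_{k}$ is $(r x_{i}^{r - 1} / y_{i})_{r, i}$, which is invertible. Thus the reduction of $R$ lies in a fiber of an \'etale morphism over a $k$-point. Since $k$ is separably closed, it lies in $\cU(k)$.

\emph{Condition \textup{(b)}.}
Suppose that $\phi(R)$ is a $p$-th power modulo $\pi^{2}$ for all $R \in \cU(\Order_{K'})$. Vary only the first point $R_{1} = (x, y)$, keeping $R_{i} = Q_{i}$ for the others. Write $\varphi(Q_{1})$ as $1 + \pi c$ times a $p$-th power. Let $\tau \in \Order_{K'}$ have residue class outside a suitable finite set. By smoothness, we can choose $R_{1}$ with $x \equiv \tau^{2} - \beta^{2}$ and $y \equiv \tau^{p}$ modulo $\pi$. Our assumption and \eqref{e:power} give
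\[
y - a - \pi x \equiv (1 + \pi c)(\tau - \beta)^{p} \mod \pi^{2}.
\]
Dividing $x^{p} \equiv (\tau^{2} - \beta^{2})^{p}$ by this congruence, we get
\[
y + a + \pi x \equiv (1 - \pi c)(\tau + \beta)^{p} \mod \pi^{2}.
\]
Subtracting and dividing by $\pi$ yields
\[
\frac{(\tau + \beta)^{p} - (\tau - \beta)^{p} - 2 \beta^{p}}{\pi}
- 2 c \tau^{p} - 2 (\tau^{2} - \beta^{2}) \equiv 0 \mod \pi.
\]
The left-hand side is a polynomial in $\tau$ over $\Order_{K'}$ whose constant term is the unit $2 \beta^{2}$. Its reduction cannot vanish at almost all elements of $k'$. This contradiction proves (b).

Propositions \ref{p:formula}, \ref{p:n} and \ref{p:nstar} now give $\delta(A) = \dim A - 1$.
\end{proof}

\begin{proposition} \label{p:even}
In case \textup{(III)}, the curves are smooth, and $A = A(b, \pi)$ satisfies $u(A) = 2$ and $\delta(A) = 1$.
\end{proposition}

\begin{proof}
The two curves are
\[
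E_{1} \colon y^{2} + \pi x y = x^{3} + b x,
\qquad
E_{2} \colon y^{2} + \pi^{2} x y = x^{3} + \pi x.
\]
Their discriminants are $b^{2} (\pi^{4} - 64 b)$ and $\pi^{2} (\pi^{8} - 64 \pi)$. The first has valuation $4$, and the second has valuation $9$ or $10$. So the curves are smooth and the equations are minimal over $K'$. Over $\Order_{K'}$, the smooth loci of these Weierstrass models are therefore the identity components of the N\'eron models (\cite[Chapter IV, Corollary 9.1]{Sil94}). Comparing Lie algebras, we see that the same holds over $\Order_{K}$ and that $\varepsilon(J, K') = 0$. Both geometric special fibers are cuspidal, so $u(A) = 2$.

Let $\cU_{i}$ be the affine open subscheme of the smooth locus for $E_{i}$ where $x$ is invertible. Let $\cU = \cU_{1} \times \cU_{2}$, with $j$ and $\phi$ as in \eqref{e:chart}. If $\omega_{i} = dx / (2y + \pi^{i} x)$ is the N\'eron differential of $E_{i}$, then
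\begin{equation} \label{e:dx}
dx / x = (\pi^{i} + 2y / x) \, \omega_{i}.
\end{equation}
The function $1 + (2 / \pi)(y / x)$ is non-zero on $(\cU_{1})_{k}$. Hence a suitable $Q = (Q_{1}, Q_{2})$ gives a chart. On $\cU_{2}$ the function $y$ is a unit, and the equation of $E_{2}$ gives
\begin{equation} \label{e:square}
x \equiv (y / x)^{2} (1 - \pi x^{-2}) \mod \pi^{2}.
\end{equation}
By \eqref{e:power} and \eqref{e:square}, for a point $R_{2}$ of $\cU_{2}$ over any weakly unramified extension, the ratio $x(R_{2}) / x(Q_{2})$ can be a square modulo $\pi^{2}$ only if $x(R_{2}) \equiv x(Q_{2}) \bmod \pi$. This last congruence implies $R_{2} \equiv Q_{2} \bmod \pi$. Taking $R_{1} = Q_{1}$ and $R_{2} \not\equiv Q_{2}$ proves condition (b).

Now let $W$ and $R = (R_{1}, R_{2})$ be as in condition (a), and let $\kappa$ be the residue field of $W$. Let $\xi, \xi_{0} \in \kappa$ be the reductions of $x(R_{1})$ and $x(Q_{1})$. By \eqref{e:square}, $\xi / \xi_{0}$ is a square. The special fiber of $E_{1}$ is $y^{2} = x (x^{2} + \bar{b})$, and $\bar{b} \notin \kappa^{2}$. Hence
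\[
\xi^{2} + \bar{b} = \gamma^{2} (\xi_{0}^{2} + \bar{b})
\]
for some $\gamma \in \kappa$. The independence of $1$ and $\bar{b}$ over $\kappa^{2}$ gives $\gamma = 1$ and $\xi = \xi_{0}$. So $R_{1} \equiv Q_{1} \bmod \pi$. By \eqref{e:dx}, this implies $x(R_{1}) \equiv x(Q_{1}) \bmod \pi^{2}$. Then $x(R_{2}) / x(Q_{2})$ is a square modulo $\pi^{2}$, so $R_{2} \equiv Q_{2} \bmod \pi$. This proves (a). Apply Propositions \ref{p:formula}, \ref{p:n} and \ref{p:nstar}.
\end{proof}

\begin{theorem} \label{t:local}
Let $g \ge u \ge 0$. If $u \le 1$ or $2u + 1 < p$, then every abelian variety over $K$ of dimension $g$ and unipotent rank $u$ has defect zero. Otherwise there is one with non-zero defect and with a polarization of degree $p^{2}$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{t:rankone} and Proposition \ref{p:tame}. In the remaining case, $u \ge g_{0} := \max\{2, (p - 1)/2\}$. Take $A(b, \pi)$ of type (I) if $p \ge 5$, of type (II) if $p = 3$ and of type (III) if $p = 2$. It has dimension and unipotent rank $g_{0}$, and defect $g_{0} - 1 > 0$. Multiply it by $u - g_{0}$ elliptic curves with additive reduction and $g - u$ elliptic curves with good reduction. By Proposition \ref{p:formal}, the defect does not change.
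\end{proof}

Together with Propositions \ref{p:formal} and \ref{p:tame}, this proves Theorem \ref{i:local}.

\begin{theorem} \label{t:integer}
Every integer is the defect of an abelian variety over $K$.
\end{theorem}

\begin{proof}
The defects form a subgroup of $\Z$ by Proposition \ref{p:formal}. For $p = 2$, it contains $1$ by Proposition \ref{p:even}. For odd $p$, it contains $p - 2$ and $(p - 3)/2$ by Proposition \ref{p:odd}, and hence $(p - 2) - 2 \cdot (p - 3)/2 = 1$.
\end{proof}


\section{Heights}

We return to the variety $X / k$ of the introduction and its function field $K$. For a prime divisor $D$ of $X$, write $v_{D}$ for its valuation, $\kappa(D)$ for its function field and $\delta_{D}(A)$ for the defect at $D$. Then
\[
\dd(A) = \sum_{D} \delta_{D}(A) \, D,
\qquad
h(A) - h(B) = \deg \dd(A).
\]
If $p = 0$, or if $d = 1$ and $k$ is perfect, then all the fields $\kappa(D)$ are perfect. In these cases $\dd(A) = 0$ by Proposition \ref{p:perfect}. For the rest of this section, we assume that $p > 0$ and that $d \ge 2$ or $k$ is imperfect. Then all the fields $\kappa(D)$ are imperfect.

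Let $H$ be a non-zero reduced effective divisor. We say that $(b, t) \in K^{\times} \times K^{\times}$ is \emph{adapted} to $H$ if the following hold:
\begin{itemize}
\item at each component $D$ of $H$, the function $t$ is a uniformizer and $b$ is a unit whose residue class is not in $\kappa(D)^{p}$;
\item at every other prime divisor $D$, we have $v_{D}(t) \le \min\{0, \, p \, v_{D}(b)\}$.
\end{itemize}

\begin{proposition} \label{p:global}
If $(b, t)$ is adapted to $H$, then $A = A(b, t)$ satisfies $\dd(A) = (\dim A - 1) H$ in each of the cases \textup{(I)}, \textup{(II)} and \textup{(III)}.
\end{proposition}

\begin{proof}
At the components of $H$, apply Propositions \ref{p:odd} and \ref{p:even}. Let $D$ be any other prime divisor. By Proposition \ref{p:tame}, it is enough to show that $J$ is tame at $D$.

Let $p$ be odd and let $a$ be $b$ or $b^{p - 1}$. Then $v_{D}(a) \ge v_{D}(t)$. Pass to the tame extension obtained by adjoining $\tau$ with $\tau^{p - 2} = t$. Since $v_{D}(t) \le 0$, the element $\gamma = a \tau^{-p}$ is integral. The substitution $x = \tau^{2} (x' - \gamma)$, $y = \tau^{p} y'$ transforms $C(a, t)$ into
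\[
y'^{2} = x'^{p} + x'^{2} - \gamma^{p}.
\]
The right-hand side has derivative $2x'$, so its reduction has at most one multiple root, and such a root is double. Hence this model is semistable, and so is its Jacobian.

Let $p = 2$. The two curves are isomorphic to $y^{2} + x y = x^{3} + \gamma x$ with $\gamma = b t^{-4}$ and $\gamma = t^{-7}$, respectively. Both values are integral at $D$, and the equation has $c_{4} = 1$. So both curves are semistable at $D$.
\end{proof}

\begin{proposition} \label{p:adapted}
Assume that $\Order_{X}(H) \otimes \Order_{X}(-p)$ is globally generated. If $k$ is finite, assume also that $H$ has at most two components. Then there is a pair adapted to $H$.
\end{proposition}

\begin{proof}
A vector space over an infinite field is not a finite union of proper subspaces, and no vector space is the union of two. So we can choose sections $s_{0}$ of $\Order_{X}(1)$ and $s_{1}$ of $\Order_{X}(H) \otimes \Order_{X}(-p)$ that vanish on no component of $H$.

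Let $D$ be a component of $H$. As $s$ runs through $\Gamma(X, \Order_{X}(1))$, the residue classes of $s / s_{0}$ include the constants and generate the imperfect field $\kappa(D)$. So the sections $s$ for which this class lies in $\kappa(D)^{p}$ form a proper $k^{p}$-subspace. Choose $s$ outside all these subspaces. Let $s_{H}$ be a section of $\Order_{X}(H)$ with divisor $H$. Then $b = s / s_{0}$ and $t = s_{H} / (s_{0}^{p} s_{1})$ form an adapted pair.
\end{proof}

By Bertini's theorem (\cite[Theorem 1.1]{Poo04} if $k$ is finite), there are smooth divisors $H_{N} \in |\Order_{X}(N)|$ for arbitrarily large $N$. They are irreducible if $d \ge 2$, and in particular if $k$ is finite. So Proposition \ref{p:adapted} applies to them for $N \ge p$.

\begin{theorem} \label{t:height}
If $g = 1$ or $2g + 1 < p$, then $\theta_{A}$ induces $\omega_{\cA} \cong \omega_{\cB}$, and hence $h(A) = h(B)$, for all $A$ of dimension $g$. For every other $g \ge 1$, the difference $h(A) - h(B)$ is unbounded in dimension $g$.
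\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{t:local}, since the unipotent rank at every prime divisor is at most $g$. Otherwise $g \ge g_{0} = \max\{2, (p - 1)/2\}$. Propositions \ref{p:global} and \ref{p:adapted} give an abelian variety of dimension $g_{0}$ with defect divisor $(g_{0} - 1) H_{N}$. Let $A$ be its product with $g - g_{0}$ elliptic curves. Then $h(A) - h(B) = (g_{0} - 1) \deg H_{N}$, which tends to infinity with $N$.
\end{proof}

This proves Theorem \ref{i:height}.

\begin{theorem} \label{t:divisor}
Every divisor on $X$ is $\dd(A)$ for some abelian variety $A$ over $K$.
\end{theorem}

\begin{proof}
The divisors $\dd(A)$ form a group by Proposition \ref{p:formal}. By Proposition \ref{p:global} and the computation in the proof of Theorem \ref{t:integer}, this group contains every $H$ that admits an adapted pair.

Let $D$ be a prime divisor. We may choose $H_{N}$, with $N$ arbitrarily large, not containing $D$. For $d \ge 2$ this is automatic for large $N$, by irreducibility and degree. For $d = 1$ the field $k$ is infinite, and a general member works. For large $N$, Proposition \ref{p:adapted} applies to both $H_{N}$ and $H_{N} + D$. So the group contains $D$.
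\end{proof}

This finishes the proof of Theorem \ref{i:divisor}.

\begin{remark}
The simplest global example has $X = \mathbb{P}^{1}_{k}$ with coordinate $t$ and a constant $b \in k \setminus k^{p}$. This pair is adapted to the point $t = 0$, so $A = A(b, t)$ satisfies $h(A) - h(B) = \dim A - 1$.

There are also arithmetic examples in characteristic zero. Let $b$ be the coordinate on $\mathbb{P}^{1}_{\Z}$ and consider $A = A(b, p)$ over $\Q(b)$. Its defect along the fiber over $p$ is $\dim A - 1$ by Propositions \ref{p:odd} and \ref{p:even}. It is zero along all other prime divisors by Proposition \ref{p:formal}, because $A$ has a polarization of degree $p^{2}$. So the integrality of \eqref{e:theta} over number fields does not extend to $\Q(b)$.
\end{remark}


\end{document}
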